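\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\I}{\mathbb I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\1}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}

\title[Self-similar coarsening of an absorbed diffusion]
{Self-similar coarsening in dimension $d\ge 3$ for the absorbed diffusion of condensing zero-range processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the absorbed diffusion which describes the formation of the condensate in zero-range processes with rates $1+b/n$, on the nearest-neighbor torus of dimension $d\ge3$. For $1<b\le2$ we prove that the empirical distribution of the cluster sizes at time $t$, rescaled by $\sqrt t$, converges to the self-similar profile predicted by Godr\`eche. The convergence is uniform in the volume, holds up to the time scale on which the number of clusters is finite, and does not depend on the initial configuration. For every $b>1$ we show that the rescaled distribution is trapped between two explicit densities.
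\end{abstract}

\maketitle

\section{Introduction}

A zero-range process whose jump rates behave like $1+b/n$ gathers, at high density, a positive fraction of its particles on one site \cite{gss,eh}. When the particles are initially spread out, this condensate is built by coarsening. Many clusters form and exchange particles, and the small ones disappear. On the complete graph, Godr\`eche \cite{god} argued that the clusters have size of order $\sqrt t$ at time $t$ and that their rescaled distribution approaches a profile which depends only on $b$. The exponent $1/2$ is also expected on lattices of dimension $d\ge3$; see \cite{gss,eh} for the role of the geometry.

Beltr\'an, Jara and Landim \cite{bjl} treated a fixed set of sites. They showed that, as the number of particles diverges, the masses follow a diffusion on the simplex whose coordinates vanish one after the other and never come back. They asked what happens to the particle system, and to this diffusion, when the number of sites also diverges, and they expected a self-similar distribution to emerge. We prove that it does on the torus of dimension $d\ge3$, for $1<b\le2$.

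\smallskip\noindent{\bf Earlier work.}
On a fixed graph, \cite{bcl} corrects a step of \cite{bjl} and covers $b=1$, and \cite{abcj} describes the preceding time scale. On the complete graph, the rate equations are derived on bounded time intervals in \cite{gj}, and their large time behavior is studied in \cite{sch,ev}. For deterministic lattice models without noise, coarsening bounds and special solutions are found in \cite{hnv,eic}.

Our model is a stochastic relative of Ostwald ripening. There the Lifshitz--Slyozov--Wagner equation, including its spatially inhomogeneous version, has been derived for dilute systems on bounded rescaled time intervals \cite{no,nv}, and a diffusive version is studied in \cite{con}. We know of no earlier proof that a mass-exchange dynamics on a fixed finite-dimensional lattice becomes self-similar at large times.

\smallskip\noindent{\bf Results.}
Theorem \ref{main} gives the convergence to Godr\`eche's profile. The interaction is nearest-neighbor, all sites are initially occupied, and the torus may be arbitrarily large compared with the time. Theorem \ref{allb} gives two-sided bounds on the size distribution for all $b>1$. Corollary \ref{zrp} transfers the convergence to zero-range processes of large density. The cases which remain open are listed in Section 2.5.

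Since the model has no small parameter, a mean-field description has to be produced by the dynamics itself. There are two obstacles. The first is that the surviving clusters might stay in groups of close neighbors, which interact strongly at all times. We exclude this in Section \ref{siso}. Wherever pairs survive, isolated clusters are created by chance and survive better, and there would then be too many of them. The second is that in a large volume the mean field is a random function of space. We bound it uniformly in Section \ref{sfield}. In Section \ref{slim} we squeeze its maximum and minimum together by means of a maximum principle and the likelihood ratio order.

Several tools come from elsewhere. The screening length and the use of potentials are taken from the theory of Ostwald ripening \cite{no}. The $H^{-1}$ norm as a measure of coarsening goes back to \cite{ko}. The descent through scales of Section \ref{sfield} is modeled on large-scale regularity arguments in homogenization \cite{as}.

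\section{Notation and Results}

\noindent{\bf 2.1. The absorbed diffusion.}
Fix $d\ge3$ and $b>1$, and let $S=(\mathbb Z/L\mathbb Z)^d$. Let $\gamma$ be the expected number of visits to the origin of the simple random walk on $\mathbb Z^d$. Set $r(x,y)=\gamma/2d$ for neighbors $x,y$, and $r(x,y)=0$ otherwise. The factor $\gamma$ only fixes the unit of time. Write
\[
\Delta f(x)=\sum_y r(x,y)[f(y)-f(x)],\qquad \<f,g\>=\sum_xf(x)g(x),\qquad \cE(f,g)=-\<f,\Delta g\>,
\]
and $\cE(f)=\cE(f,f)$. For $B\subset S$, let $H_Bf$ be the function equal to $f$ on $B$ and harmonic off $B$. On $B$, the operator $\Delta H_B$ generates the trace of the random walk.

Let $X$ be the diffusion of \cite{bjl,bcl} associated with $r$, $b$ and the counting measure. We set $m_t=L^dX_{t/L^{2d}}$, and call \emph{clusters} the sites of $B_t=\{x:m_t(x)>0\}$. We use the following properties, proved in these articles. The process $m$ is continuous and conserves the total mass. The set $B_t$ is non-increasing. While $B_t=B$, the process is a diffusion with drift $\Delta H_B(b/m)$, and $\<f,m\>$ has quadratic variation $2\cE(H_Bf)\,dt$.

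Fix $D\ge1$. The initial configuration is any deterministic one with
\begin{equation}\label{init}
\sum_xm_0(x)=L^d,\qquad D^{-1}\le m_0\le D .
\end{equation}
The object of interest is the following measure, whose first moment is $1$:
\[
\mu^L_t=\frac{\sqrt t}{L^d}\sum_{x\in B_t}\delta_{m_t(x)/\sqrt t}.
\]
Finite measures on $[0,\infty)$ are given a metric for weak convergence.

\smallskip\noindent{\bf 2.2. The profile.}
For $a\ge0$, let $f_a$ be the positive probability density on $(0,\infty)$ which vanishes at $0$, has Gaussian decay, and solves
\begin{equation}\label{qsd}
f''+\Big[\Big(\frac by+\frac y2-a\Big)f\Big]'+\lambda(a)f=0
\end{equation}
for some $\lambda(a)$. It is the ground state of a Sturm--Liouville problem, see Section \ref{sode}. For instance $f_0=(y/2)e^{-y^2/4}$. Let
\[
\Psi(a)=b\int_0^\infty\frac{f_a(y)}y\,dy,\qquad a_0=\Psi(0)=\frac{b\sqrt\pi}2 .
\]

\begin{lemma}\label{ode}
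Let $1<b\le2$ and $0\le a\le a_0$. Set $p=f_a'/f_a$ and $\psi=p+b/y+y/2-a$. Then
\[
0\le p-\frac1y+\frac y2\le a,\qquad p'<0,\qquad (p+\psi)'\le-\frac14,\qquad -0.995\le\Psi'(a)\le0 .
\]
\end{lemma}

The proof is given in the last section. By the lemma, $\Psi$ has a unique fixed point $a_*$ in $[0,a_0]$. Integrating \eqref{qsd} against $y$ gives $\Psi(a)-a=(\lambda(a)-\frac12)\int yf_a$, so that $\lambda(a_*)=1/2$. Hence $g_*=f_{a_*}/\int yf_{a_*}$ solves
\[
g''+\Big(\frac y2-a_*+\frac by\Big)g'+\Big(1-\frac b{y^2}\Big)g=0,\qquad \int_0^\infty y\,g(y)\,dy=1 .
\]
This is the scaling function of \cite[Section 3.1]{god}.

\smallskip\noindent{\bf 2.3. Self-similar coarsening.}
In the next statements, $(L,t)$ runs along any sequence such that
\begin{equation}\label{regime}
t\to\infty,\qquad t/L^{2d}\to0,
\end{equation}
and the initial configurations are arbitrary subject to \eqref{init}.

\begin{theorem}\label{main}
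Let $d\ge3$ and $1<b\le2$. Then $\mu^L_t$ converges in probability to $g_*(y)\,dy$. In particular, $\sqrt t\,|B_t|/L^d\to\int g_*$ in probability.
\end{theorem}

For a measure $\nu$ and a positive function $g$ on $(0,\infty)$, write $\nu\preceq g$ (resp.\ $\nu\succeq g$) if $\nu$ has a non-increasing (resp.\ non-decreasing) density with respect to $g(y)dy$. Let $\mathcal K_b$ be the set of measures $\nu$ with first moment $1$ such that
\[
ye^{-y^2/4}\;\preceq\;\nu\;\preceq\; ye^{a_0y-y^2/4}.
\]

\begin{theorem}\label{allb}
Let $d\ge3$ and $b>1$. The distance from $\mu_t^L$ to $\mathcal K_b$ tends to $0$ in probability. In particular, $\sqrt t\,|B_t|/L^d$ lies between two positive constants with probability tending to $1$.
\end{theorem}

\smallskip\noindent{\bf 2.4. Zero-range processes.}
Let $\eta$ be the zero-range process on $S$ with $N=\rho L^d$ particles. A particle jumps from $x$ to $y$ at rate $g(\eta(x))r(x,y)$, where $g(0)=0$, $g(n)>0$ for $n\ge1$, and $g(n)=1+b/n+o(1/n)$.

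\begin{corollary}\label{zrp}
Let $d\ge3$ and $1<b\le2$, and let $t=t_L$ satisfy \eqref{regime}. There exist $\rho_0(L)$ such that, if $\rho\ge\rho_0(L)$ and $\eta_0/\rho$ satisfies \eqref{init}, then, in probability as $L\to\infty$,
\[
\frac1N\sum_x\eta_{\rho^2t}(x)\,\delta_{\eta_{\rho^2t}(x)/(\rho\sqrt t)}\;\longrightarrow\; y\,g_*(y)\,dy .
\]
\end{corollary}

\smallskip\noindent{\bf 2.5. Remarks.}

\smallskip\noindent{\sl A. The volume:} Condition \eqref{regime} puts no upper bound on $L$, so one may let $L\to\infty$ first and then $t\to\infty$. The condition $t\ll L^{2d}$ cannot be removed, because at times of order $L^{2d}$ the number of clusters is of order one.

\smallskip\noindent{\sl B. The initial configuration:} No homogeneity is assumed. The local density may vary on any scale, and it has no effect on the profile.

\smallskip\noindent{\sl C. The parameter $b$:} The bound $b\le2$ is used only in Lemma \ref{ode}, a statement about the ordinary differential equation \eqref{qsd}. Theorem \ref{main} holds for every $b$ for which this lemma holds with any negative constant in place of $-1/4$ and any constant larger than $-1$ in place of $-0.995$. We do not prove convergence for $b>2$.

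\smallskip\noindent{\sl D. What is not covered:} The threshold $\rho_0(L)$ is not explicit, so we do not treat the particle system at fixed density. Transience of the walk is used throughout. In particular, the question of \cite{bjl} on the one-dimensional torus is not addressed.

\section{A priori estimates}

In this section we write the process as the Laplacian of a random field and derive estimates averaged over the torus. Until Section \ref{sode}, $b>1$ is arbitrary unless stated otherwise.

\smallskip\noindent{\bf 3.A. Rescaling.}
Let $\e=t^{-1/2}$ and replace $m$ by $\e\,m_{\cdot/\e^2}$, which has the same generator. From now on
\[
D^{-1}\e\le m_0\le D\e,\qquad M:=\sum_xm_0(x)=\e L^d\to\infty,\qquad \e\to0,
\]
the letter $t$ denotes a bounded rescaled time, and we must find the limit of $M^{-1}\sum_{x\in B_1}\delta_{m_1(x)}$. The \emph{intensity} of a random function $F$ on $S$ is
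\[
\I[F]=M^{-1}\,\E\sum_xF(x).
\]
We write $\I[F;A]$ when the sum is restricted to the sites with property $A$, and $\I[A]=\I[1;A]$. Thus $\I[m_t]=1$. The constants $c$, $C$ and those implicit in $\lesssim$ depend only on $d,b,D$, unless we say otherwise.

Let $G$ be the Green function of $\Delta$ with mean zero, so that $-\Delta G=\delta_0-L^{-d}$. Let $G_\kappa=(\kappa-\Delta)^{-1}$, and let $q=\kappa G_\kappa$, which is a symmetric Markov kernel. We use the following standard facts \cite{ll}. One has $|G(x)|\lesssim(1+|x|)^{2-d}$. When $\kappa\to0$ and $\kappa L^d\to\infty$, both $G$ and $G_\kappa$ converge uniformly to the Green function of $\mathbb Z^d$. By our choice of $\gamma$, the latter equals $1$ at the origin, and it is bounded away from $1$ elsewhere.

\smallskip\noindent{\bf 3.B. The field.}
Let $\beta$ be a Brownian motion in $\mathbb R^S$ with $\E\,\beta_t(x)\beta_t(y)=2tG(x-y)$. Set
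\[
u_t=H_{B_t}(b/m_t),\quad U_t=\int_0^tu_r\,dr,\quad Y_t=-\int_0^tH_{B_r}\,d\beta_r,\quad V=U+Y,\quad N=\Delta Y .
\]
The martingale $\<f,N\>$ has quadratic variation $2\cE(H_Bf)dt$. After enlarging the probability space, we may therefore assume that
\begin{equation}\label{rep}
m_t=m_0+\Delta V_t .
\end{equation}
We denote the filtration by $(\cF_t)$. For $x\in B_t$ we have $U_t(x)=\int_0^tb/m_r(x)\,dr$ and $Y_t(x)=-\beta_t(x)$. Moreover,
\begin{equation}\label{bra}
d[N(x)]=2c_x\,dt,\qquad d[N(x),\beta(x)]=2(1-h_x)\,dt\qquad(x\in B_t).
\end{equation}
Here $c_x=\cE(H_B\delta_x)\le\gamma$, and $h_x\ge0$ is the average of $H_B\delta_x$ over $S$, so that $\sum_{x\in B}h_x=1$. Effective resistances on $S$ are bounded, so $c_x\ge c$ if $|B|\ge2$. Finally, $\sum_xa_x\,dN(x)$ has quadratic variation at most $C\sum_{x\in B}a_x^2\,dt$. We write $\tau=\tau_x$ for the absorption time of $x$.

\begin{lemma}\label{glob}
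For $t\le4$, $a>0$, $k\ge1$ and any random set of sites $A$,
\begin{gather}
\int_t^{2t}\I[m_r^{-3/2};B_r]\,dr\lesssim t^{-1/4},\label{neg}\\
\I[B_t\cap A]\le a^{-1}\sup_{r\le t}\I[m_r;A]+Ca^{3/2}t^{-5/4},\qquad \I[B_t]\lesssim t^{-1/2},\label{transfer}\\
\E\Big[\cE(V_t)+\cE(Y_t)+\e\sum_xU_t(x)\Big]\lesssim M\sqrt t,\qquad \I[m_t^2]\lesssim\e+\sqrt t,\label{energy}\\
\I\Big[\sup_{r\le t}|\beta_{r\wedge\tau}|^{2k}\Big]\le(Ck)^kt^{k-1/2}.\label{bdg}
\end{gather}
Moreover, for $s\in(0,1)$ we have $\I[\sup_{s\le t\le1}m_t^{3/2}]\lesssim s^{-1/2}$, and the paths $(m_t(x))_{s\le t\le 1}$ are tight in $C[s,1]$ under the measures $\I[\,\cdot\,;B_s]$.
\end{lemma}

\begin{proof}
Apply It\^o's formula to $\sum_x\sqrt{m(x)}$. On $B$, the function $m^{-1/2}$ is an increasing function of $u$, and $\Delta u=0$ off $B$. Hence the first-order term is non-positive. The second-order term is $-\frac14\sum_Bc_xm^{-3/2}$. By localization, this also shows that the drift in \eqref{rep} is integrable up to the absorption times.

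When $|B|=1$ the only mass is $M$. Thus $F(t)=\I[\sqrt{m_t}]$ satisfies
\[
F'\le-c\,\I[m^{-3/2};B]+CM^{-5/2}.
\]
By H\"older's inequality and $\I[m]=1$, we have $\I[m^{-3/2};B]\ge F^5$. Hence $F(t)\lesssim t^{-1/4}$, and \eqref{neg} follows. For $r\le t$ we have $\1_{B_t}\le m_r/a+(a/m_r)^{3/2}\1_{B_r}$. Averaging over $r\in[t/2,t]$ gives \eqref{transfer}, where we take $a=\sqrt t$ for the second bound.

Let $n=\E\int_0^t|B_r|dr\lesssim M\sqrt t$. As $H_B$ is an $\cE$-orthogonal projection of rank $|B|-1$, we have $\E\,\cE(Y_t)\le2n$. Since $\cE(V,u)=\<m_0-m,u\>=\<m_0,u\>-b|B|$, It\^o's formula gives
\[
\E\,\cE(V_t)\ge2\,\E\<m_0,U_t\>-2bn .
\]
On the other hand,
\[
\cE(V)=\<m_0-m,U\>+\cE(V,Y)\le\<m_0,U\>+\tfrac14\cE(V)+\cE(Y).
\]
Together these inequalities give $\E\,\cE(V_t)+\E\<m_0,U_t\>\lesssim n$. As $\|\Delta V\|_2^2\lesssim\cE(V)$, this proves \eqref{energy}.

The Burkholder--Davis--Gundy inequality bounds the left side of \eqref{bdg} by $(Ck)^k\,\I[(t\wedge\tau)^k]$, and $\I[\tau>r]\lesssim r^{-1/2}$.

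Finally, $dm=\Delta u\,dt+dN$, where $N(x)$ has bounded variance rate and $\sum_B|\Delta u|^{3/2}\lesssim\sum_Bu^{3/2}$. The last assertions follow from \eqref{neg}, \eqref{transfer} and \eqref{energy}.
\end{proof}

Since $M^2\le|B_t|\sum_xm_t(x)^2$, \eqref{energy} shows that $|B_4|\to\infty$ in probability.

\begin{lemma}\label{noise}
Let $\e\le\kappa\to0$ and $e=qY$. For all $s\in(0,1]$ and $k\ge1$,
\[
\I\Big[\sup_{t\le2}e_t^2\,;B_s\Big]\to0,\qquad L^{-d}\sum_x\E\sup_{t\le2}|Y_t(x)|^k\to0 .
\]
\end{lemma}

\begin{proof}
Start the walk with the law $\bar q=q(x,\cdot)$. Let $T_B$ be the hitting time of $B$, $\omega$ the hitting distribution, and $O(z)$ the mean time spent at $z$ before $T_B$. Then $d[e(x)]=2\<\omega,G\omega\>dt$ and $\omega-\bar q=\Delta O$. Since $O$ vanishes on $B$,
\[
\<\omega,G\omega\>=\<\bar q,G\bar q\>-\<\bar q,O\>+2L^{-d}\,\mathbf E\,T_B .
\]
The first term tends to $0$ with $\kappa$. The function $f=G\1_B/|B|$ satisfies $\Delta f=L^{-d}$ off $B$, so $L^{-d}\,\mathbf E\,T_B\le2\max|f|\lesssim|B|^{2/d-1}$. Hence
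\[
d[e(x)]\le\big(o(1)+C|B_t|^{2/d-1}\big)\,dt .
\]
By Doob's inequality, $\I[\sup_{t\le 2} e^2_{t\wedge\tau}]\lesssim M^{-1}\E\int_0^2(o(1)|B_t|+|B_t|^{2/d})\,dt\to0$. The increments after time $s$ contribute at most $CM^{-1}\E[\,|B_s|(o(1)+|B_2|^{2/d-1})]$, which tends to $0$ by \eqref{transfer}. This proves the first claim.

For the second, take $\kappa=\sqrt\e$ and use $\|Y-qY\|_2^2\le\cE(Y)/\kappa$ with \eqref{energy}. This gives the case $k=2$. The other cases follow because $Y(x)$ has bounded variance rate.
\end{proof}

\section{A uniform bound on the field}\label{sfield}

By \eqref{energy}, $V_t$ is of order $\sqrt t$ on average. Here we show that it is at most a fixed multiple of $\sqrt t$ almost everywhere. The natural length is the screening length $\e^{-1/2}$, and a box of this size contains of order $\e^{1-d/2}\to\infty$ clusters.

\begin{proposition}\label{field}
There exists $C_0$ such that, for all $t\in(0,2]$ and $A>0$,
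\[
L^{-d}\sum_x\P\Big[\max_{|y-x|\le A\e^{-1/2}}V_t(y)>C_0\sqrt t\,\Big]\to0 .
\]
\end{proposition}

By scaling we may take $t=1$. We translate $m_0$ by a uniform random vector, so that the law is translation invariant, and we extend all functions periodically to $\mathbb Z^d$. Let $\Box_R=[-R,R]^d$, and let $\bar U(R)$ be the average of $U_1$ over $\Box_R$. Since $\Delta V\ge-D\e$, the mean value inequality for subharmonic functions gives, for $R\ge1$,
\begin{equation}\label{mean}
V_r(y)\lesssim R^{-d}\sum_{z\in y+\Box_R}V_r(z)^++\e R^2 .
\end{equation}

\begin{lemma}\label{step}
There exist $\delta>0$ and $A_0$ such that, for every fixed $A\ge A_0$ and $R=A\e^{-1/2}$,
\[
\P\big[\,\bar U(4R)\le16\,\delta A^2,\ \bar U(R)>\delta A^2\,\big]\to0 .
\]
\end{lemma}

\begin{proof}
The constants below do not depend on $\delta<1$ or $A$. The symbol $o(1)$ denotes terms which tend to $0$ in probability, uniformly in time, for fixed $\delta$ and $A$. We work on the event $\bar U(4R)\le16\delta A^2$.

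Recall that $U$ increases in time. By Lemma \ref{noise} and \eqref{mean} with radius $\delta^{1/(d+2)}R$, with probability tending to one,
\[
V_r\le K:=C_1\delta^{2/(d+2)}A^2\qquad\text{on }\Box_{3R},\text{ for all }r\le1 .
\]
We take $A_0$ so large that $K\ge1$, and we stop the process if this bound fails. Before it is stopped, on $B\cap\Box_{2R}$,
\begin{equation}\label{mK}
m=m_0+\Delta V\lesssim K+|\beta|,\qquad m^2\lesssim Km+\beta^2 .
\end{equation}

Let $0\le\xi\le1$ equal $1$ on $\Box_R$ and vanish off $\Box_{2R}$, with first and second differences of order $R^{-1}$ and $R^{-2}$. Let $\zeta=\xi^2$ and $\{f\}=(\e R^d)^{-1}\sum_x\zeta(x)f(x)$. We have
\begin{equation}\label{err}
(\e R^d)^{-1}R^{-2}\sum_{\Box_{3R}}U_1\lesssim\delta .
\end{equation}
In particular, $\{m_r\}=\{m_0\}+(\e R^d)^{-1}\sum V_r\Delta\zeta\lesssim1+o(1)$.

\smallskip\noindent{\bf A. The martingales are $o(1)$.}
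The martingales which appear below are of three types.

The first two are $\int\{\1_Bg\,dN\}$ and $\int\{\1_Bg\,d\beta\}$, with $|g|\le C_K(1+|\beta|^3)$ in the first case and $|g|\le C_K(m+|\beta|+|\beta|^3)$ in the second. A site of $S$ is counted at most $C(1+R/L)^d$ times in $\Box_{2R}$, and $\iota:=(1+R/L)^d/(\e R^d)\to0$. The first martingale has variance rate at most $C\iota\{\1_Bg^2\}$. Since $G$ tends to $0$ at infinity, the second has variance rate at most $C_\eta\iota\{\1_Bg^2\}+\eta\{\1_B|g|\}^2$, for every $\eta>0$. The time integrals of $\{\1_Bg^2\}$, and of $\{\1_B|g|\}^2$ in the second case, are tight. This follows from \eqref{transfer}, \eqref{bdg}, \eqref{mK}, the bound on $\{m\}$ and the inequality $\{\1_B|\beta|^k\}^2\le\{\1_B\}\{\1_B\beta^{2k}\}$.

The third type is $\int\{m_0g\,dY\}$ with $|g|\le C_K(1+|Y|)$. It tends to $0$ in $L^1$ by Lemma \ref{noise}.

\smallskip\noindent{\bf B. The number of clusters.}
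Let $\varphi(m)=m/(1+m)$. On $B$ we have $\varphi'(m)=\Phi'(u)$, where $\Phi(u)=\int_0^u(v/(v+b))^2dv$ is convex and $0\le\Phi(u)\le u$. Therefore
\[
\sum\zeta\,\varphi'(m)\Delta u=\sum\zeta\,\Phi'(u)\Delta u\le\sum\Phi(u)\Delta\zeta\lesssim R^{-2}\sum_{\Box_{3R}}u .
\]
It\^o's formula for $\{\varphi(m)\}$ and \eqref{err} give $\int_0^1\{\1(0<m\le1)\}dr\lesssim1+o(1)$. As $\1(m>1)\le m$, the same bound holds for $\int_0^1\{\1_B\}dr$. It\^o's formula for $\{\beta_{r\wedge\tau}^2\}$ and then for $\{\beta_{r\wedge\tau}^4\}$ now yields
\begin{equation}\label{loc}
\int_0^1\{\1_{B_r}\}\,dr+\sup_{r\le1}\{\1_{B_r}(\beta_r^2+\beta_r^4)\}\lesssim1+o(1).
\end{equation}

\smallskip\noindent{\bf C. The localized energy.}
Let $F(v)=v-v^2/4K$ and $J=\{F(V)(m+m_0)\}$, so that $J_0=0$. The second-order terms in It\^o's formula for $J$ are non-positive, because $F''<0$, $F'(V)>0$ and $d[Y(x),N(x)]\le0$ by \eqref{bra}. The first-order term is
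\[
\{F'(V)(m+m_0)u\}+(\e R^d)^{-1}\sum u\,\Delta(\zeta F(V)).
\]
Let $v(x)$ be the maximum of $|V|$ over $x$ and its neighbors. We have
\[
\Delta F(V)(x)=F'(V(x))\Delta V(x)-\frac1{4K}\sum_yr(x,y)[V(y)-V(x)]^2 .
\]
For neighbors $x,y$ we also have $|\zeta(y)-\zeta(x)|\lesssim\xi(x)/R+R^{-2}$ and $|F(V(y))-F(V(x))|\lesssim|V(y)-V(x)|(1+v(x)/K)$. By Young's inequality, the negative square absorbs the cross term in $\Delta(\zeta F(V))$:
\[
\Delta(\zeta F(V))\le\zeta F'(V)(m-m_0)+CR^{-2}(K+v^2/K)\1_{\Box_{2R+1}} .
\]
Here $v$ is at most $K$ plus a local maximum of $|Y|$, and $U\le K+|Y|$. The terms containing $m_0$ cancel, and $mu=b\1_B$. By \eqref{err}, \eqref{loc} and Lemma \ref{noise},
\[
J_1\le2b\int_0^1\{\1_BF'(V)\}\,dr+C\delta K+o(1)\lesssim1+\delta K+o(1),
\]
where we used $F'(V)\le1+|\beta|$ on $B$.

We now bound $J_1$ from below. For $v\le K$ we have $F(v)\ge\frac34v^+-v^--(v^-)^2/4K$. Also $V^-\le|Y|$ and $V^+\ge U-|Y|$. Hence $\{m_0F(V_1)\}\ge c\,\bar U(R)-o(1)$. By \eqref{mK} and \eqref{loc}, $\{m^2\}\lesssim K+o(1)$, and so
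\[
-\{mF(V)\}\le\{m|\beta|\}+\{m\beta^2\}/K\lesssim\sqrt K+o(1).
\]
Altogether $\bar U(R)\le C(\delta K+\sqrt K)+o(1)$. The right side is below $\delta A^2$ if $\delta$ is small and $A\ge A_0(\delta)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{field}]
For $A=4^kA_0$, \eqref{energy} and Markov's inequality give $\P[\bar U(R)>\delta A^2]\le C16^{-k}$. Apply Lemma \ref{step} $k$ times and then let $k\to\infty$. We get $\P[\bar U(R_0)>\delta A_0^2]\to0$ for $R_0=A_0\e^{-1/2}$. By \eqref{mean} and Lemma \ref{noise}, $V_1\le C_0$ on $\Box_{R_0/2}$ with probability tending to one. Finitely many translates of this box cover the ball of radius $A\e^{-1/2}$.
\end{proof}

\section{The mean field}

We now split the field seen by a cluster into a smooth part and the potential of its neighbors. Fix $s\in(0,1)$ and let $\kappa=\e/\sqrt s$. Define
\[
w_t=G_\kappa m_t,\qquad \Lambda_t=qU_t,\qquad e_t=qY_t,\qquad Q_t(x)=\sum_{y\ne x}G_\kappa(x-y)m_t(y).
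\]
The \emph{mean field} $\Lambda_t(x)$ is non-decreasing in $t$, and $0\le w_0\le D\sqrt s$. By \eqref{rep}, $w_t=w_0+qV_t-V_t$. Hence, on $B_t$,
\begin{equation}\label{key}
G_\kappa(0)\,m_t+Q_t=w_t=w_0+\Lambda_t+\beta_t+e_t-U_t .
\end{equation}
If $Q$ were negligible, each cluster would thus be a Bessel process driven by $\Lambda+\beta$.

\smallskip\noindent{\bf 5.A. Cells.}
For $\theta\in(0,1)$, divide $S$ into boxes, called \emph{cells}, with sides between $l$ and $2l$, where $l=\lfloor\min(\theta\kappa^{-1/2},L/2)\rfloor$. As $d\ge3$, the number of cells is $o(M)$. Let $\overline f(x)$ be the average of $f$ over the cell of $x$. For $z\in\mathbb Z^d$,
\begin{equation}\label{shift}
\big\<m_r,\,|qV_t(\cdot+z)-qV_t|\big\>\le\big\<qm_r,\,|V_t(\cdot+z)-V_t|\big\>\lesssim|z|\,\|qm_r\|_2\,\cE(V_t)^{1/2}.
\end{equation}

\begin{lemma}\label{smooth}
For $r,t\in(0,2]$ we have $\I[m_r|qV_t-\overline{qV_t}|]\lesssim\theta$. After enlarging $C_0$, for every $r\in(0,1]$ the intensity of the sites of $B_r$ at which $\Lambda_t>C_0\sqrt t$ for some $t\in[r,2]$ tends to $0$.
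\end{lemma}

\begin{proof}
Since $qm_r=qm_0+\Delta qV_r$ and $\|\Delta qV\|_2^2\le\kappa\cE(V)$, we have $\E\|qm_r\|_2^2\lesssim\kappa M$. The first claim follows by averaging \eqref{shift} over $|z|\lesssim l$.

The kernel $q$ puts mass tending to $0$ as $A\to\infty$ outside the ball of radius $A\e^{-1/2}$, and $\E|V_t|$ is bounded on average. By Proposition \ref{field}, the expected fraction of the cells on which $\overline{qV_t}>(C_0+1)\sqrt t$ tends to $0$.

We claim that these cells carry a vanishing fraction of the mass. Test \eqref{rep} against a smooth bump which equals $1$ on a cell, and use \eqref{energy}. For fixed $s$ and $\theta$, the mass of a uniformly chosen cell divided by $\e l^d$ is then bounded in $L^2$. (If $l$ is of order $L$, it is bounded.) This proves the claim.

The second assertion, for fixed $t$, now follows from \eqref{transfer}, Lemma \ref{noise} and the first assertion, by letting $\theta\to0$. Dyadic values of $t$ suffice, because $\Lambda$ is monotone.
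\end{proof}

\smallskip\noindent{\bf 5.B. A law of large numbers.}
Fix $\sigma\in(0,1)$, let $\hat\beta=\beta-\beta_\sigma$, and let $I$ be an $\cF_\sigma$-measurable subset of a cell. We say that a random variable $R$ is $o(|I|)$ if, for each $\eta>0$, $\E[\,|R|\,|\,\cF_\sigma]\le\eta|I|+C_\eta$. Here and in the next lemma, constants may depend on $s$, but not on $\e$ or on the cell. If $I\subset B_\sigma$ in each cell, the sum over the cells of such terms is $o(M)$ in $L^1$.

\begin{lemma}\label{lln}
Let $R=\sum_y\int_\sigma^2(a_y\,d\beta(y)+a'_y\,dN(y))$ and $\alpha_y^2=\E[\int(a_y^2+a_y'^2)dt\,|\,\cF_\sigma]$. If $\alpha_y\le C$ and $\sum_y\alpha_y\le C|I|$, then $R=o(|I|)$. In particular, the sums
\[
\sum_{x\in I}F_x(\hat\beta(x)),\qquad\sum_{x\in I}\sum_{y\ne x}k(x,y)F_{xy}(\hat\beta(x),\hat\beta(y))
\]
differ from their conditional expectations by $o(|I|)$. Here the functionals $F$ are uniformly bounded, $k\ge0$ has bounded row and column sums, and both are $\cF_\sigma$-measurable.
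\end{lemma}

\begin{proof}
We have $\E[R^2|\cF_\sigma]\lesssim\sum\alpha_y^2+\sum|G(y-z)|\alpha_y\alpha_z\le C_\eta|I|+\eta^2|I|^2$. For the second part, represent each functional as a stochastic integral. The covariance of $(\beta(x),\beta(y))$ is uniformly non-degenerate, so the integrands have bounded norms.
\end{proof}

\smallskip\noindent{\bf 5.C. Two facts on Brownian motion.}
For a c\`adl\`ag path $X$ on $[r,t]$ with $X_r>0$, let $\cZ(X)$ be the solution of
\[
Z_v+\int_r^v\frac b{Z}=X_v ,
\]
set equal to $0$ from the first time it approaches or enters $(-\infty,0]$. We say that $X$ \emph{survives} if this does not happen on $[r,t]$. The integral solves an ordinary differential equation whose right side decreases with $X$. Hence $X\le X'$ implies $\cZ(X)\le\cZ(X')$. The map $\cZ$ commutes with Brownian scaling and with time translations.

\begin{lemma}\label{cont}
Let $X$ be a Brownian motion plus a continuous deterministic path, with $X_r>0$. Almost surely, $\cZ(X^n)_t\to\cZ(X)_t$ whenever $X^n\to X$ uniformly.
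\end{lemma}

\begin{proof}
The variable $\cZ(X+h)_t$ is monotone in the constant $h$. Its law is continuous in total variation at $h=0$, because by Girsanov's theorem the initial shift can be removed by a drift of order $h$ acting during a short time. Hence $\cZ(X+h)_t\to\cZ(X)_t$ almost surely as $h\to0$. The claim follows by monotonicity.
\end{proof}

\begin{lemma}\label{pers}
Let $W$ be a Brownian motion started from $0$ at time $\sigma$, with variance rate in $[c,C]$. Let $t_j=4^jt_*$ with $t_*\ge2\sigma$. For each $K$ there is $\omega(K)>0$ such that, for all finite $\mathcal J\subset\mathbb N$,
\begin{gather*}
\P\big[W_{t_j}>K\sqrt{t_j}\text{ for at least half of the }j\in\mathcal J\big]\le e^{(1-cK^2)|\mathcal J|},\\
\P\big[W_{t_j}\ge-K\sqrt{t_j}\text{ for all }j\in\mathcal J\big]\le2e^{-\omega|\mathcal J|}.
\end{gather*}
\end{lemma}

\begin{proof}
The covariance matrix of $\xi_j=W_{t_j}/\sqrt{t_j}$ lies between two positive multiples of the identity. The upper bound gives $\E\exp(c\sum_{\mathcal J}\xi_j^2)\le e^{|\mathcal J|}$, which implies the first claim. By the lower bound, $\xi=\xi'+\xi''$ with $\xi'$ an i.i.d.\ Gaussian sequence independent of $\xi''$. Apply the first claim to $\xi''$ with a large constant $K'$. At each index where $\xi''_j\le K'$, there is a fixed chance that $\xi'_j<-K-K'$.
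\end{proof}

\section{Clusters are isolated}\label{siso}

This section contains the main step of the proof.

\begin{proposition}\label{iso}
For all $t_0\in(0,1]$ and $\eta>0$,
\[
\lim_{s\to0}\ \limsup_{\e\to0}\ \I\Big[\,x\in B_{t_0},\ \sup_{t_0\le t\le1}Q_t(x)>\eta\,\Big]=0 .
\]
\end{proposition}

In each cell, let $p$ be the probability that a single Bessel process survives from time $s$ to $t_0$ in the mean field of the cell. We show that a cluster survives together with a neighbor with probability at most $p$ times a fixed power of $s$. We then show that a cluster survives with probability at least $p$ times an arbitrarily small power of $s$. As the intensity of $B_{t_0}$ is bounded, the pairs must be rare.

\smallskip\noindent{\bf 6.A. Tame sites.}
Fix a small $\delta>0$, to be chosen later independently of $s$, and let $\ell=\log(1/s)$. Constants may depend on $t_0$. A quantity is \emph{negligible} if its upper limit as $\e\to0$ is $O(s^k)$ for every $k$. Let $\cG$ be the $\cF_s$-measurable set of sites $x\in B_s$ at which
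\[
\Lambda_s+\sup_{r\le s}(|\beta_r|+|e_r|)\le\ell\sqrt s .
\]
By \eqref{key}, on $\cG$ both $U_s$ and $\sup_{r\le s}w_r$ are at most $C\ell\sqrt s$. By the Cauchy--Schwarz inequality, $\int_0^sm_r\,dr\ge bs^2/U_s\ge cs^{3/2}/\ell$ on $\cG$. Therefore, for $x\in\cG$,
\begin{equation}\label{numb}
\sum_{y\in\cG}G_\kappa(x-y)\lesssim\ell s^{-3/2}\int_0^sw_r(x)\,dr\lesssim\ell^2 .
\end{equation}
By the maximum principle, this bound holds for all $x\in S$.

Next we attach a step function $\Theta$ to each cell. Let $r_i=(1+\delta)^is$. On $[r_i,r_{i+1})$, round the cell average of $qV_{r_{i+1}}$ up to a multiple of $\delta\sqrt{r_i}$, add $\delta\sqrt{r_i}$, and truncate the result to $[0,C\sqrt{r_i}]$ with $C$ large. On $[s,1]$, the function $\Theta$ belongs to a finite set which depends only on $s$ and $\delta$.

A site $x\in\cG$ is \emph{regular} if, at $x$,
\begin{equation}\label{reg}
\begin{gathered}
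\Lambda_t\le C_0\sqrt t,\qquad|e_t|\le s,\qquad|\beta_t|\le2\ell\sqrt t\qquad(s\le t\le2),\\
\Lambda_t\le\Theta(t)\le\Lambda_{(1+\delta)t}+C\delta\sqrt t\qquad(s\le t\le1).
\end{gathered}
\end{equation}
Choose $\theta=\theta(s)$ small enough. Then the irregular sites of $B_s$ have negligible intensity. This follows from Lemmas \ref{noise} and \ref{smooth}, from \eqref{transfer}, from \eqref{bdg} with $k=\lceil\ell\rceil$, and from Gaussian tail bounds after time $s$. At a regular site of $B_t$, \eqref{key} gives $m_t+U_t\lesssim\ell\sqrt t$.

A regular site $x$ is \emph{tame} if the irregular sites contribute at most $s$ to $Q_t(x)$ for all $t\in[s,1]$. By \eqref{numb}, the intensity over $\cG$ of the supremum of this contribution is at most $C\ell^2\,\I[\sup_{[s,1]}m;\text{ irregular}]$. This is negligible by H\"older's inequality and Lemma \ref{glob}. Hence the sites of $B_s$ which are not tame have negligible intensity.

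Let $\mathcal N_t(x)$ be the sum of $G_\kappa(x-y)$ over the regular sites $y\in B_t\setminus\{x\}$. It is non-increasing in $t$. For tame $x$ and $s\le t\le1$,
\begin{equation}\label{QN}
Q_t\le s+C\ell\sqrt t\,\mathcal N_t .
\end{equation}
If moreover $x\in B_t$ and $\e$ is small, \eqref{key} becomes
\begin{equation}\label{star}
m_t+U_t=w_0+\Lambda_t+\beta_t-Q_t+O(s).
\end{equation}

Fix $\sigma\in[s,2s]$ and a cell. Let $x_0=\sqrt s/\ell^2$, and let $I$ be the set of sites $x\in\cG$ of the cell with $m_\sigma(x)\ge x_0$. For $y\ne x$, set
\[
\beta^{xy}=\hat\beta(y)-\frac{G(x-y)}{G(0)}\,\hat\beta(x).
\]
This is a non-degenerate Brownian motion independent of $\hat\beta(x)$.

By the strong Markov property of the walk, $G_\kappa(y-z)\ge G_\kappa(y-x)G_\kappa(x-z)/G_\kappa(0)$. Hence $w(y)\ge w(x)G_\kappa(x-y)/G_\kappa(0)$. Insert \eqref{key} on both sides and recall that $G_\kappa-G\to0$ uniformly. If $x$ and $y$ are regular sites of $B_t$ and $\ell^2s\le t\le1$, we obtain
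\begin{equation}\label{die}
\beta^{xy}_t\ge-C\sqrt t-[U_t(x)-U_\sigma(x)].
\end{equation}
Below, $t_j=4^j\ell^2s$.

Let $A^+$ be the set of paths $W$ such that $C\ell\sqrt s+\Theta+W$ survives on $[\sigma,t_0]$, with $C$ a large constant. Let $p=p(\Theta)$ be its probability under the law of $\hat\beta(x)$. The function $\Theta$ depends on the future, but it takes finitely many values. We may therefore apply Lemma \ref{lln} to each value separately and then substitute the actual one.

\smallskip\noindent{\bf 6.B. Pairs.}

\begin{lemma}\label{upper}
There is $\omega_1\in(0,1]$, independent of $\delta$, such that for small $s$
\[
\sum_{x\in I\cap B_{t_0}\text{ tame}}\mathcal N_{t_0}(x)\le C\ell^2\,(p\,s^{\omega_1}+s^3)\,|I|+o(|I|).
\]
\end{lemma}

\begin{proof}
Let $x\in I\cap B_{t_0}$ be tame. By \eqref{reg} and \eqref{star},
\[
m_t+U_t-U_\sigma\le C\ell\sqrt s+\Theta(t)+\hat\beta_t\qquad(\sigma\le t\le t_0).
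\]
The left side is the path which drives $m(x)$, so $\hat\beta(x)\in A^+$ by monotonicity of $\cZ$. The same inequality gives $U_t-U_\sigma\le C\sqrt t+\hat\beta_t$ for $t\ge\ell^2s$.

Let $\mathcal J$ be the set of $j$ such that $t_j\le t_0$ and $\hat\beta_{t_j}(x)\le K_0\sqrt{t_j}$. By \eqref{die},
\[
\mathcal N_{t_0}(x)\le\1\{\hat\beta(x)\in A^+\}\sum_{y\in\cG\setminus\{x\}}G_\kappa(x-y)\,\1\big\{\beta^{xy}_{t_j}\ge-(C+K_0)\sqrt{t_j}\ \ \forall j\in\mathcal J\big\}.
\]
By Lemma \ref{pers} we may fix $K_0$ such that $|\mathcal J|\ge c\ell$ outside an event of probability $s^3$. Given $\hat\beta(x)$, the last indicator then has mean at most $2s^{\omega_1}$. We conclude with \eqref{numb} and Lemma \ref{lln}.
\end{proof}

\smallskip\noindent{\bf 6.C. Survivors.}

\begin{lemma}\label{lower}
Let $n_I$ be the number of sites of $I$ which belong to $B_{t_0}$ or are not tame. For small $s$,
\[
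n_I\ge s^{C\delta}\,p^{1+\delta}\,|I|-o(|I|).
\]
\end{lemma}

\begin{proof}
Let $s_1=\ell^{C_1}s$, with $C_1$ a large constant, and let $K=\log\ell$. Up to time $s_1$ we make $x$ large while its neighbors die. After time $s_1$ we compare it with a single Bessel process. Let $x\in I$ be tame.

\smallskip\noindent{\bf A. Growth.}
Set
\[
\vartheta(t)=(t-\sigma+x_0^2)^{1/2},\qquad k(t)=x_0/8+K(\vartheta(t)-x_0).
\]
As $\vartheta(s_1)/x_0$ is at most a power of $\ell$, a direct integration gives $\int_\sigma^{s_1}k^{-2}dt\lesssim1/K$.

Let $N^\perp=N(x)-N_\sigma(x)-\hat\beta(x)$, stopped at $s_1\wedge\tau_x$ or when $|N^\perp|$ reaches $k$. Let $E_x$ be the event that it reaches $k$. By It\^o's formula for $(N^\perp/k)^2$,
\begin{equation}\label{exit}
\1_{E_x}\le C/K+R_x,\qquad R_x=\int2N^\perp k^{-2}\,dN^\perp .
\end{equation}
The martingale $R_x$ and its integrand are bounded by constants depending on $s$. The same computation shows that $|\hat\beta(x)|\le k$ on $[\sigma,s_1]$ with probability at least $1/2$. The shift $4K(\vartheta-x_0)$ has Cameron--Martin energy $O(K^2\log\ell)$. Hence the event
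\[
A_1=\{W\ge-k+4K(\vartheta-x_0)\text{ on }[\sigma,s_1]\}
\]
has probability at least $\exp(-C(\log\ell)^3)\ge s^\delta$.

Suppose that $\hat\beta(x)\in A_1$ and that $E_x$ fails. Since $\Delta u(x)\ge-\gamma b/m(x)$, we have, at $x$,
\[
m_t\ge x_0-\gamma(U_t-U_\sigma)+\hat\beta_t+N^\perp_t .
\]
As long as $m\ge\vartheta/2$ we have $U_t-U_\sigma\le4b(\vartheta-x_0)$, and then $m_t\ge\frac34x_0+K(\vartheta-x_0)>\vartheta/2$. By continuity these bounds hold up to time $s_1$. In particular, $m_{s_1}\ge K\sqrt{s_1}/2$.

\smallskip\noindent{\bf B. The neighbors.}
In the situation of Step A, \eqref{die} shows that every regular $y\in B_{s_1}\setminus\{x\}$ satisfies
\[
\beta^{xy}\in A_3:=\{W_{t_j}\ge-C\sqrt{t_j}\text{ whenever }t_j\le s_1\}.
\]
By Lemma \ref{pers} we may fix $C_1$ such that $A_3$ has probability at most $\ell^{-6}$. Let
\[
\Gamma_x=\ell^2\sum_{y\in\cG\setminus\{x\}}G_\kappa(x-y)\,\1\{\beta^{xy}\in A_3\}.
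\]
By \eqref{numb}, its mean given $\cF_\sigma$ and $\hat\beta(x)$ is $O(\ell^{-2})$. If $\Gamma_x<1$, then $\mathcal N_{s_1}\le\ell^{-2}$, and \eqref{QN} gives $Q_v\le\delta\sqrt v$ for all $v\in[s_1,1]$.

\smallskip\noindent{\bf C. Survival.}
Assume all the above and let $W_v=\beta_v(x)-\beta_{s_1}(x)$. By \eqref{star}, as long as $x\in B_v$,
\[
m_v+U_v-U_{s_1}\ge(K/2-C)\sqrt{s_1}+\Lambda_v+W_v-\delta\sqrt v .
\]
Change time by $v=s_1+(1+\delta)(t-\sigma)$, so that $v\ge(1+\delta)t$. Define
\[
\tilde X_v=\sqrt{1+\delta}\,\big(C\ell\sqrt s+\Theta(t)\big)+W_v ,
\]
with the same constant $C$ as in $A^+$. By Brownian scaling, $\tilde X$ survives on $[s_1,t_0]$ with probability at least $p$. By \eqref{reg}, $\sqrt{1+\delta}\,\Theta(t)\le\Lambda_v+C\delta\sqrt v$. Since $\ell\sqrt s\le\sqrt{s_1}$ and $K$ is large,
\[
m_v+U_v-U_{s_1}\ge\tilde X_v-h(v),\qquad h(v)=C\delta(\sqrt v-\sqrt{s_1}).
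\]
Let $A_2$ be the event that $\tilde X-h$ survives on $[s_1,t_0]$. On this event $x\in B_{t_0}$. The energy of $h$ is $O(\delta^2\ell)$. The Cameron--Martin formula and H\"older's inequality with exponent $1+\delta$ give $\P[A_2]\ge s^{C\delta}p^{1+\delta}$. The events $A_1$ and $A_2$ involve disjoint time intervals, so they are independent.

\smallskip\noindent{\bf D. Counting.}
We have shown that
\[
n_I\ge\sum_{x\in I}\1\{\hat\beta(x)\in A_1\cap A_2\}\,\big(1-\1_{E_x}-\Gamma_x\big).
\]
Use \eqref{exit}. By Lemma \ref{lln}, the terms without $R_x$ add up to at least $\frac12\P[A_1]\,\P[A_2]\,|I|-o(|I|)$.

It remains to see that $\sum_x\1\{\hat\beta(x)\in A_1\cap A_2\}R_x=o(|I|)$. Write the indicator as its mean plus $\int a_x\,d\beta(x)$, and integrate by parts. The stochastic integrals are covered by Lemma \ref{lln}. By \eqref{bra}, $d[\beta(x),N^\perp]=2(1-h_x-G(0))dt$ until $N^\perp$ is stopped. The bracket terms are thus bounded by a constant times
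\[
\int\sum_{x\in I}|a_x|\big(h_x+|1-G(0)|\big)dt\le\int\Big(\sum_{x\in I}a_x^2\Big)^{1/2}dt+|1-G(0)|\int\sum_{x\in I}|a_x|\,dt .
\]
This is $o(|I|)$ because $G(0)\to1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{iso}]
If $p\ge s^3$, then $p^{1+\delta}\ge p\,s^{3\delta}$. Choose $\delta$ small compared with $\omega_1$. Whatever the value of $p$, Lemmas \ref{upper} and \ref{lower} give
\[
\sum_{x\in I\cap B_{t_0}\text{ tame}}\mathcal N_{t_0}(x)\le s^{\omega_1/2}\,n_I+C\ell^2s^3|I|+o(|I|).
\]
Sum over the cells, and use $\I[B_{t_0}]\lesssim1$ and $\I[B_s]\lesssim s^{-1/2}$. For every $\sigma\in[s,2s]$,
\[
\limsup_{\e\to0}\I\big[\mathcal N_{t_0};\ x\in B_{t_0}\text{ tame},\ m_\sigma\ge x_0\big]\lesssim s^{\omega_1/2}.
\]
At a tame site of $B_{t_0}$ we have $U_{2s}\lesssim\ell\sqrt s$. Hence $m_\sigma\ge x_0$ for at least half of the times $\sigma\in[s,2s]$. Integrating over $\sigma$ removes the condition on $m_\sigma$. The proposition now follows from \eqref{QN} and Markov's inequality.
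\end{proof}

\section{Self-similarity}\label{slim}

We prove here the results of Section 2. In order to obtain convergence in probability, we fix arbitrary events $\Omega_\e$ with $\liminf\P[\Omega_\e]>0$. In this section, $\I$ is computed under $\P[\,\cdot\,|\,\Omega_\e]$. We still have $\I[m_t]=1$. All the upper bounds obtained so far remain true up to a constant factor.

\smallskip\noindent{\bf 7.A. The limit.}
Let $W$ denote a Brownian motion with variance rate $2$. For a continuous $V$, let $P^V_{r,t}(x,\cdot)$ be the law of $\cZ(x+V-V_r+W-W_r)_t$, restricted to $(0,\infty)$.

\begin{lemma}\label{limit}
Along a subsequence, there exist a countable dense set $\cT\subset(0,1)$, a finite measure $\pi$ on the continuous non-decreasing functions $V$ on $(0,1]$, and non-zero finite measures $\nu_t=\nu_t^V$ on $(0,\infty)$, with the following properties.
\begin{enumerate}
\item[(a)] For $t\in\cT\cup\{1\}$, the measures $\I[m_t\in\cdot\,;B_t]$ converge vaguely on $(0,\infty)$ to $\int\nu_t\,d\pi$, which has first moment $1$. For $t\in\cT$ they converge weakly.
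\item[(b)] $\nu_t=\nu_rP^V_{r,t}$ for $r<t$.
\item[(c)] Along a sequence $r\to0$, $\nu_r((\eta,\infty))\to0$ for all $\eta>0$ and $\pi$-a.e.\ $V$.
\item[(d)] Let $\rho_t=\int x\,\nu_t(dx)$. For $r<t$ in $\cT$ and every bounded non-decreasing $\chi$,
\[
\int\chi(V_t-V_r)\,(\rho_t-\rho_r)\,d\pi\le0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{neg}, Fatou's lemma and a diagonal argument, we may choose a subsequence and a set $\cT$ such that $\I[m_t^{-3/2};B_t]$ is bounded for each $t\in\cT$.

We next let $\kappa/\e\to\infty$ slowly. More precisely, we choose $k_\e\to\infty$ so slowly that the conclusions of Lemmas \ref{noise}, \ref{smooth}, \ref{lln} and Proposition \ref{iso} hold uniformly over $\kappa=2^k\e$, $k_\e/2\le k\le k_\e$, with $\theta\to0$ slowly, for each time in $\cT$. By the spectral theorem, the sum over dyadic $\kappa$ of $\kappa^{-1}\|\Delta qV\|_2^2$ is at most $C\cE(V)$. Summing also over $t\in\cT$ with summable weights, we find a value of $\kappa$ in this range such that $\E\|\Delta qV_t\|_2^2=o(\kappa M)$ for all $t\in\cT$. For this value,
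\begin{equation}\label{pig}
\E\|qm_t\|_2^2=o(\kappa M),\qquad t\in\cT .
\end{equation}

Fix $r\in\cT$. Under $\I[\,\cdot\,;B_r]$, the triple formed by $(\Lambda_t)_{t\in\cT\cup\{1\}}$, $(m_t)_{r\le t\le1}$ and $(\beta_t-\beta_r)_{r\le t\le1}$ is tight. Pass to a subsequence along which it converges, for every $r$, to a limit $(V,m,W)$. We have $m_r>0$ by the choice of $\cT$.

By Lemmas \ref{noise} and \ref{smooth}, $\Lambda_t$ may be replaced by the cell average of $qV_t$. Lemma \ref{lln}, with $I$ the part of $B_r$ in a cell, then shows that $W$ is a Brownian motion independent of $(V,m_r)$. By \eqref{key} and Proposition \ref{iso}, before the limit is taken,
\[
m=\cZ\big(m_r+\Lambda-\Lambda_r+\beta-\beta_r+o(1)\big),
\]
where the error is uniform on $[r,1]$ and tends to $0$ in measure.

On the event that $m_r/2+W$ survives on $[r,1]$, the limit $m$ stays positive, by monotonicity. On this event, $V_t-V_r=m_t-m_r-W_t+\int_r^tb/m$ for $t\in\cT\cup\{1\}$, $t\ge r$. The event has positive probability given $(V,m_r)$. Hence $V$ extends continuously to $[r,1]$, almost everywhere. As $\Lambda$ is monotone, it converges uniformly on $[r,1]$. Lemma \ref{cont} now gives $m=\cZ(m_r+V-V_r+W)$.

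Survival has positive probability given $V$, so the laws of $V$ obtained for different $r$ are equivalent. Take one of them as $\pi$ and disintegrate. This gives (a) and (b), since the first moments converge by \eqref{energy}. By \eqref{energy} again, $\int\nu_r((\eta,\infty))d\pi\lesssim\sqrt r/\eta^2$, which gives (c).

To prove (d), we may assume that $\chi$ is Lipschitz. Let $F=qV_t-qV_r$, so that $\Delta F=q(m_t-m_r)$. As $\chi$ is non-decreasing, $\<\chi(F),\Delta F\>\le0$. Therefore
\[
\<\chi(F),m_t-m_r\>\le\<\chi(F)-q\chi(F),\,m_t-m_r\>\le C_\chi\sum_zq(0,z)\,\big\<m_r+m_t,|F(\cdot+z)-F|\big\>.
\]
We have $\sum_zq(0,z)|z|\lesssim\kappa^{-1/2}$. By \eqref{shift}, \eqref{pig} and \eqref{energy}, the right side is $o(M)$ in $L^1$. Passing to the limit gives (d).
\end{proof}

Property (d) is all that remains of the geometry. It says that the mass does not increase where the field grows fastest.

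\smallskip\noindent{\bf 7.B. Comparison.}

\begin{lemma}\label{comp}
Let $V$ be smooth and $u=V'$. Let $g_v(x)>0$ solve
\[
\partial_vg=g''+\big[(b/x-u)g\big]'+c(v,x)\,g,\qquad r\le v\le t,\ x>0 .
\]
Assume that $|c|\le C(x+1/x)$, that $g$ and $g'$ have Gaussian decay, and that $g/x$ and $g'$ are bounded near $0$. If $c(v,\cdot)$ is non-decreasing and $\nu\preceq g_r$, then $\nu P^V_{r,t}\preceq g_t$. If $c(v,\cdot)$ is non-increasing and $\nu\succeq g_r$, then $\nu P^V_{r,t}\succeq g_t$.
\end{lemma}

\begin{proof}
Let $Z$ be the process with kernel $P^V$. The equation for $Z$ bounds $\int(Z+b/Z)$, up to absorption, by a constant times $1+Z_r+\sup|W|$. This variable has all exponential moments. The Feynman--Kac formula gives
\[
g_t(y)\,dy=\int g_r(x)\,\E_x\Big[e^{\int_r^tc(v,Z_v)dv};\,Z_t\in dy\Big]\,dx .
\]
There is no boundary term, because $g=O(x)$ and the survival probability tends to $0$ as $x\to0$.

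Truncate $c$ and replace its integral by Riemann sums. Then $g_t$ is a limit of measures obtained from $g_r$ by applying alternately the kernels $P^V$ and multiplications by monotone functions. The kernel of a killed one-dimensional diffusion is totally positive of order two \cite{km}, so it preserves the likelihood ratio order. Multiplication by a non-decreasing function moves a measure up in this order, and multiplication by a non-increasing one moves it down. The order is preserved under weak limits.
\end{proof}

By Lemma \ref{cont}, the conclusion extends to uniform limits of smooth functions $V$. We use this without further comment. Bounds of the form $a/\sqrt v\le V'\le a'/\sqrt v$ are preserved by mollification in the variable $\log v$. In the next statement, $y=x/\sqrt t$.

\begin{lemma}\label{barr}
For $\pi$-a.e.\ $V$ and all $t\in(0,1]$:
\begin{enumerate}
\item[(a)] $\nu_t\succeq ye^{-y^2/4}$. If $dV_v\le a\,dv/\sqrt v$, then $\nu_t\preceq ye^{ay-y^2/4}$.
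\item[(b)] Let $b\le2$ and $0\le a\le a_0$. If $dV_v\le a\,dv/\sqrt v$, then $\nu_t\preceq f_a(y)$. If $dV_v\ge a\,dv/\sqrt v$, then $\nu_t\succeq f_a(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $T=v-r+T_0$ and $g_v=x\exp(\alpha(v)x-x^2/4T)$. Up to a function of $v$,
\[
c=\Big(\alpha'+\frac\alpha T-\frac u{2T}\Big)x+\frac{u-(b+2)\alpha}x .
\]
For $\alpha=0$ this is non-increasing in $x$. Now suppose $u\le a/\sqrt v$ and take $T\alpha=\eta/2+a(\sqrt v-\sqrt r)$. For small $T_0$ we have $\alpha\ge a/(2\sqrt v)$, and $c$ is non-decreasing.

At time $r$, the density $x\exp((2xx_1-x^2)/4T_0)$ lies above the first function, and also below the second if $x_1\le\eta$. After normalization it converges to $\delta_{x_1}$ as $T_0\to0$. Lemma \ref{comp} thus bounds $P^V_{r,t}(x_1,\cdot)$ from below for all $x_1$, and from above for $x_1\le\eta$. Integrate against $\nu_r$. Then let $r\to0$ along the sequence of Lemma \ref{limit}(c), and let $\eta\to0$.

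(b) Let $g_v=f_a(y)e^{\alpha y}$, with $y=x/\sqrt v$ and $\alpha=\pm a(r/v)^{1/4}$. By (a) and the first bound in Lemma \ref{ode}, $\nu_r\preceq g_r$ for the plus sign in the first case, and $\nu_r\succeq g_r$ for the minus sign in the second. By \eqref{qsd}, up to a function of $v$,
\[
v\,c=-\alpha\,(y/4+p+\psi)+(u\sqrt v-a)\,p .
\]
By Lemma \ref{ode}, both $y/4+p+\psi$ and $p$ are non-increasing. So $c$ is non-decreasing in the first case and non-increasing in the second. Apply Lemma \ref{comp} and let $r\to0$.
\end{proof}

Let $n_t=\nu_t((0,\infty))$ and $k_t=b\int x^{-1}\nu_t(dx)$. The survival probability increases with $V$ and with the starting point. For $V=0$, the density $xt^{-(b+3)/2}e^{-x^2/4t}$ is an exact solution of the forward equation. By Lemma \ref{barr}(a), therefore,
\begin{equation}\label{double}
(r/t)^{(b+1)/2}\,n_r\le n_t\le n_r,\qquad r<t .
\end{equation}

\begin{lemma}\label{maxp}
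If $k_v\le a\,n_v/\sqrt v$ for all $v$ and $\pi$-a.e.\ $V$, then $dV_v\le a\,dv/\sqrt v$ for $\pi$-a.e.\ $V$. The same holds with both inequalities reversed.
\end{lemma}

\begin{proof}
The equation for $\cZ$ gives $\rho_t-\rho_r=\int_r^tn_v\,dV_v-\int_r^tk_v\,dv$. Let $r<t$ belong to $\cT$, and let $h=2a(\sqrt t-\sqrt r)(t/r)^{(b+1)/2}$. By \eqref{double},
\[
\rho_t-\rho_r\ge n_t\,(V_t-V_r-h).
\]
Lemma \ref{limit}(d) with $\chi=\1_{(h,\infty)}$ shows that $V_t-V_r\le h$ almost everywhere. Summing over fine partitions proves the first claim. For the second, take $h=2a(\sqrt t-\sqrt r)(r/t)^{(b+1)/2}$. Then $\rho_t-\rho_r\le n_r(V_t-V_r-h)$, and we use $\chi=-\1_{(-\infty,h)}$.
\end{proof}

\smallskip\noindent{\bf 7.C. Proof of the main results.}

\begin{proof}[Proof of Theorem \ref{allb}]
By Lemma \ref{barr}(a), $k_v\le a_0n_v/\sqrt v$. Hence $dV_v\le a_0\,dv/\sqrt v$ by Lemma \ref{maxp}. Lemma \ref{barr}(a) now shows that $\int\nu_1d\pi\in\mathcal K_b$.

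No mass is lost at the origin at time $1$. Indeed, $\I[B_1]\le\I[B_t]\to\int n_td\pi$ for $t\in\cT$, and $\int n_td\pi\to\int n_1d\pi$ as $t\to1$ by \eqref{double}. Thus, for any events $\Omega_\e$ as above, every weak limit point of $\E[\mu^L_t\,|\,\Omega_\e]$ belongs to $\mathcal K_b$.

The random measures $\mu_t^L$ are tight by Lemma \ref{glob}, and $\mathcal K_b$ is compact and convex. If the theorem failed, there would be a bounded continuous $F$ and $\eta>0$ such that the events
\[
\Omega_\e=\Big\{\int F\,d\mu_t^L>\eta+\max_{\nu\in\mathcal K_b}\int F\,d\nu\Big\}
\]
have probability bounded below along a subsequence. This contradicts the previous paragraph.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $a^-$ be the largest and $a^+$ the smallest constant such that
\[
a^-\,dv/\sqrt v\le dV_v\le a^+\,dv/\sqrt v\qquad\text{for $\pi$-a.e.\ }V .
\]
We have just seen that $0\le a^-\le a^+\le a_0$. By Lemma \ref{barr}(b), $f_{a^-}(y)\preceq\nu_t\preceq f_{a^+}(y)$. Since $1/x$ is decreasing,
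\[
\Psi(a^+)\,n_t\le\sqrt t\,k_t\le\Psi(a^-)\,n_t .
\]
Lemma \ref{maxp} yields $a^+\le\Psi(a^-)$ and $a^-\ge\Psi(a^+)$. By Lemma \ref{ode},
\[
a^+-a^-\le\Psi(a^-)-\Psi(a^+)\le0.995\,(a^+-a^-).
\]
Hence $a^+=a^-=a_*$, and $\nu_1$ is a multiple of $f_{a_*}$ for almost every $V$. The first moment of $\int\nu_1d\pi$ is $1$, so this measure is $g_*(y)dy$. We conclude as in the previous proof, with $\mathcal K_b$ replaced by this single measure.
\end{proof}

\begin{proof}[Proof of Corollary \ref{zrp}]
Fix $L$. By \cite[Theorem 2.6]{bjl} and \cite{bcl}, $\eta_{\rho^2t}/\rho$ converges in law to $m_t$, in the units of Section 2, whenever $\rho\to\infty$ and $\eta_0/\rho\to m_0$. By Feller continuity \cite{bjl}, the convergence is uniform over the compact set \eqref{init}. The measure in the statement is a continuous function of $\eta_{\rho^2t}/\rho$. We may thus choose $\rho_0(L)$ such that its law is within distance $1/L$ of the law of $y\,\mu^L_t(dy)$. The latter converges by Theorem \ref{main}, since all the first moments equal $1$.
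\end{proof}

\section{Proof of Lemma \ref{ode}}\label{sode}

Let $w=y^{-b}e^{ay-y^2/4}$ and $f_a=w\phi$. Equation \eqref{qsd} reads $(w\phi')'=-\lambda w\phi$. With the Dirichlet condition at $0$, this problem has discrete spectrum in $L^2(w)$. We take for $\phi$ its positive ground state, which depends smoothly on $a$.

The classical theory of singular points \cite{olv} shows that $\phi/y^{b+1}$ is analytic and positive at $0$. At infinity, $\phi$ has a differentiable asymptotic expansion with leading term $Cy^{2\lambda}$. The function $\psi$ of the lemma equals $\phi'/\phi$. It is positive because $w\phi'=\lambda\int_y^\infty f_a$. Write
\[
\psi=\frac{b+1}y-z,\qquad p=\frac1y-\frac y2+g,\qquad g+z=a .
\]
For $a=0$ we have $g=z=0$, so we assume $0<a\le a_0\le\sqrt\pi$ in Steps A and B. The Riccati equation for $\psi$ becomes
\begin{equation}\label{ric}
g'=g(a-g)-\frac y2(a-g)+\frac{a-(b+2)g}y+\frac{b+1}2-\lambda .
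\end{equation}
In particular, $g(0)=a/(b+2)$ and $z(0)>0$.

\smallskip\noindent{\bf A. The function $yz$ is increasing.}
Let $P=y\psi=b+1-yz$, so that $P>0$, $P'(0)<0$ and $P(\infty)=2\lambda$. It satisfies
\[
yP'=P(b+1-P)+y^2(P/2-\lambda)-ayP .
\]
Differentiating, we get $yP''+\kappa(y)P'=P\cdot[y(1-2\lambda/P)-a]$ for a continuous function $\kappa$. Suppose that $P'$ has a first zero. The bracket is non-negative there, and so $P>2\lambda$ there. From that point on, the bracket increases as long as $P'\ge0$, and this keeps $P'$ positive. This contradicts $P(\infty)=2\lambda$. Hence $(yz)'>0$, which gives $z>0$ and $g'\le z/y$.

\smallskip\noindent{\bf B. The function $g/y$ is decreasing.}
The function $yg'-g$ is negative at $0$. At a first zero we would have $g''\ge0$, and $g\le a/2$ by Step A. Differentiating \eqref{ric} and inserting $g'=g/y$ gives
\[
2y^2g''=(a-2g)(2g-y)\,y-2a .
\]
The product on the right is either non-positive, or a product of three positive numbers with sum $a$. It is therefore at most $a^3/27<2a$, a contradiction. As $g(\infty)=a$, we also get $g>0$.

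We have proved that $0<g<a$ and $g'\le\min(g,z)/y\le a/2y$. Since $a^2\le\pi b^2/4\le\pi(b+2)/4$, we obtain
\[
p'\le-\frac1{y^2}-\frac12+\frac a{2y}<0,\qquad(p+\psi)'\le-\frac{b+2}{y^2}-\frac12+\frac ay\le-\frac12+\frac\pi{16}.
\]
This proves the first three assertions.

Let $\mathbf E$ denote expectation under $f_a$. Since $g/y$ is non-increasing, $y^2$ has a log-concave density under $f_a$. For such a variable $\xi$, the function $k\mapsto\mathbf E\,\xi^k/\Gamma(k+1)$ is log-concave on $(-1,\infty)$ \cite{bor}. Taking $k=0,\pm1/2$, we get
\begin{equation}\label{pi2}
\mathbf E[y]\;\mathbf E[1/y]\le\pi/2 .
\end{equation}

\smallskip\noindent{\bf C. The derivative in $a$.}
Let $v=\partial_ap$ and $\mathcal Av=v'+(p+\psi)v=(f_a\phi\,v)'/(f_a\phi)$. Differentiating the Riccati equation for $p$ gives $\mathcal Av=p-\lambda'(a)$.

Let $\bar v$ be bounded near $0$ and of polynomial growth. If $\mathcal A\bar v-p$ is non-increasing, then $v\le\bar v$. Indeed, $f_a\phi\,(\bar v-v)$ vanishes at $0$ and at infinity, and its derivative changes sign at most once, from positive to negative. In the same way, $v\ge0$ because $p$ is decreasing.

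Take $\bar v=c_1-c_2(yp)'$ with $c_1=0.7$ and $c_2=0.11$. Multiplying the Riccati equation for $p$ by $y^2$ and differentiating gives $\mathcal A[(yp)']=(a-y)p-1-2\lambda$. Therefore
\begin{align*}
(\mathcal A\bar v-p)'&=\big(c_1-1+c_2(y-a)\big)p'+c_1\psi'+c_2p\\
&=-\frac{(b+2)c_1-1-c_2a}{y^2}+\frac{1-c_1+c_2a}2-c_2y+(2c_1-1-c_2a)\,g'+c_2(yg'+g).
\end{align*}
We bound the last two terms. By Step A, $yg'+g\le a$. Also $2c_1-1-c_2a=0.4-0.11a\ge0$, $g'\le a/2y$, and $(0.4-0.11a)a/2\le0.182$. Finally, $b\ge2a/\sqrt\pi$ gives $0.7b-0.11a\ge0.679a$. Hence
\[
-y^2(\mathcal A\bar v-p)'\ge0.11\,y^3-(0.15+0.165\,a)\,y^2-0.182\,y+0.4+0.679\,a .
\]
The right side is affine in $a$. For $a=0$, its minimum over $y>0$ is attained near $y=1.33$ and exceeds $0.14$. For $a=\sqrt\pi$, it is at least $0.11y^3-0.443y^2-0.182y+1.6$, whose minimum is attained near $y=2.88$ and exceeds $0.02$. Thus $0\le v\le\bar v$.

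Now $\partial_a\log f_a$ is a primitive of $v$, and $-\Psi'(a)=b\operatorname{Cov}(-1/y,\partial_a\log f_a)$ under $f_a$. Two non-decreasing functions have non-negative covariance. Hence $\Psi'\le0$, and
\[
-\Psi'(a)\le b\operatorname{Cov}\big(-1/y,\ c_1y-c_2\,yp\big).
\]
Integration by parts gives $\mathbf E[p]=0$ and $\mathbf E[yp]=-1$, so that $b\operatorname{Cov}(1/y,yp)=\Psi(a)\le a_0$. By \eqref{pi2},
\[
-\Psi'(a)\le b\Big[0.7\Big(\frac\pi2-1\Big)+0.11\,\frac{\sqrt\pi}2\Big]<0.4971\,b<0.995 .
\]
This completes the proof of Lemma \ref{ode}. \qed

\begin{thebibliography}{99}

\bibitem{abcj} I. Armend\'ariz, J. Beltr\'an, D. Cuesta, M. Jara: Fluid limit for the coarsening phase of the condensing zero-range process. arXiv:2302.05497.

\bibitem{as} S. Armstrong, C. Smart: Quantitative stochastic homogenization of convex integral functionals. Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016).

\bibitem{bcl} J. Beltr\'an, K. Choi, C. Landim: Dimension-decaying diffusion processes as the scaling limit of condensing zero-range processes. arXiv:2601.02935.

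\bibitem{bjl} J. Beltr\'an, M. Jara, C. Landim: A martingale problem for an absorbed diffusion: the nucleation phase of condensing zero range processes. Probab. Theory Related Fields 169 (2017).

\bibitem{bor} C. Borell: Complements of Lyapunov's inequality. Math. Ann. 205 (1973).

\bibitem{con} J. G. Conlon: On a diffusive version of the Lifschitz--Slyozov--Wagner equation. arXiv:0911.4934.

\bibitem{eic} C. Eichenberg: Special solutions to a non-linear coarsening model with local interactions. arXiv:1803.02210.

\bibitem{ev} E. Esenturk, J. J. L. Vel\'azquez: Large time behavior of exchange-driven growth. arXiv:1904.11804.

\bibitem{eh} M. R. Evans, T. Hanney: Nonequilibrium statistical mechanics of the zero-range process and related models. J. Phys. A 38 (2005).

\bibitem{god} C. Godr\`eche: Dynamics of condensation in zero-range processes. J. Phys. A 36 (2003); arXiv:cond-mat/0301156.

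\bibitem{gj} S. Grosskinsky, W. Jatuviriyapornchai: Derivation of mean-field equations for stochastic particle systems. arXiv:1703.08811.

\bibitem{gss} S. Grosskinsky, G. M. Sch\"utz, H. Spohn: Condensation in the zero range process: stationary and dynamical properties. J. Stat. Phys. 113 (2003).

\bibitem{hnv} M. Helmers, B. Niethammer, J. J. L. Vel\'azquez: Mathematical analysis of a coarsening model with local interactions. arXiv:1509.04917.

\bibitem{km} S. Karlin, J. McGregor: Coincidence probabilities. Pacific J. Math. 9 (1959).

\bibitem{ko} R. V. Kohn, F. Otto: Upper bounds on coarsening rates. Comm. Math. Phys. 229 (2002).

\bibitem{ll} G. Lawler, V. Limic: Random Walk: A Modern Introduction. Cambridge University Press, 2010.

\bibitem{no} B. Niethammer, F. Otto: Ostwald ripening: the screening length revisited. Calc. Var. Partial Differential Equations 13 (2001).

\bibitem{nv} B. Niethammer, J. J. L. Vel\'azquez: Homogenization in coarsening systems I: deterministic case. Math. Models Methods Appl. Sci. 14 (2004).

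\bibitem{olv} F. W. J. Olver: Asymptotics and Special Functions. Academic Press, 1974.

\bibitem{sch} A. Schlichting: The exchange-driven growth model: basic properties and longtime behavior. arXiv:1811.05954.

\end{thebibliography}

\end{document}
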